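\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\DeclareMathOperator{\inv}{inv}
\newcommand{\A}{\mathbb A}
\newcommand{\K}{\mathbb K}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\G}{\mathbb G}
\newcommand{\m}{\mathfrak m}

\begin{document}

\title[Cycles of double points]{Cycles of double points excluding a dream algorithm for resolution in characteristic two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In characteristic zero, Abramovich--Temkin--W{\l}odarczyk and McQuillan constructed a local invariant of singularities, with values in a well-ordered set, whose maximum drops under a single canonical weighted blowup. We prove that in characteristic two no invariant has this property, however it is defined and even if it may depend on the exceptional divisor. The obstruction is a family of hypersurfaces of multiplicity two which reproduces itself, with new exponents, under every canonical weighted blowup. The result does not exclude resolution by other methods, and it leaves the odd characteristics open.
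\end{abstract}

\maketitle

\section{Introduction}

\noindent Consider, in characteristic zero, the hypersurface in $\A^4$ with equation
\[x^2-yzt=0.\]
It is singular along three lines, which are permuted by its symmetries. A canonical smooth center inside the singular locus must therefore be the origin. Blowing up the origin gives back the same equation in the $t$-chart, so no invariant of the singularity alone can have improved, cf.\ \cite[3.6.2]{Kollar} and \cite{ATW}. The difficulty disappears if the origin is blown up with weights $(3,2,2,2)$: only transversal singularities $x^2-yz=0$ remain.

This is an instance of a general theorem, due to Abramovich, Temkin and W{\l}odarczyk \cite{ATW} and to McQuillan \cite{McQuillan}. In characteristic zero there is an upper semicontinuous invariant of singularities, with values in a well-ordered set and compatible with smooth morphisms, whose maximum locus carries a functorial weighted center. The blowup of this center lowers the maximum at once. Resolution follows by repeating one step, with no record of earlier steps. Such a procedure is known as a {\it dream algorithm}.

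In positive characteristic, weighted blowups resolve plane curves \cite{AQS}, but the invariant of \cite{ATW} fails for surfaces. W{\l}odarczyk observed that in characteristic two it is constant on the closed points of the singular line of $x^2+y^2z=0$, and that it does not drop under the associated blowup \cite{Wlodarczyk}. Abramovich and Temkin showed that in characteristic two weighted blowups cannot resolve a pinch point while preserving the normal crossings locus \cite[Theorem 1.4.1]{AT}. Neither fact rules out a dream algorithm based on another invariant. Abramovich and Temkin describe the search for such an invariant as an open challenge, and raise the possibility that an algorithm of this kind does not exist \cite[2.2.1]{AT}. We confirm this possibility:\medskip

{\it Over an algebraically closed field of characteristic two there is no dream algorithm, not even for reduced hypersurfaces of multiplicity at most two. This remains true if the invariant and the center may depend on the exceptional divisor and on the order of its components.}\medskip

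The hypotheses are listed in Section 2. They do not relate the invariant to the multiplicity, and they do not require the center to be admissible. In particular, the theorem of \cite{ATW,McQuillan} has no characteristic-free version. We do not know whether it has a version in odd characteristic.

The proof uses only the polynomials
\[x^2+A^2(ay^2+bz^2+B^2ab+Hyz)+ABHx,\]
where $A$, $B$ and $H$ are monomials in one or two further variables. For $A=B=H=1$ the hypersurface is smooth. For $B=1$ and for $H=1$ one obtains the same singularities, with $H$ and $B$ exchanging their roles. Under blowup, however, the two monomials behave differently: as long as both are present, $B$ can be reduced and $H$ cannot. Trading $H$ for $B$ and then introducing a new $H$ produces a cycle along which any invariant would have to decrease forever.

Several ingredients have precedents. Forcing a center by symmetries is the argument recalled in the first paragraph. Following a singular stratum into a point where its transversal structure is ramified is Koll\'ar's argument for the pinch point \cite[\S 8]{Kollar_semilog}, used with wild ramification in \cite{AT}. Equations which recur under blowup with shifted exponents were used by Hauser and Perlega to show that the residual order is unbounded \cite{HP}. Finally, for $A=1$ and $H=0$ our polynomial is Hironaka's quadric $x^2+ay^2+bz^2+abB^2$ \cite{Hironaka}. The proof below does not depend on the results of these papers.

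\section{Setting}

\noindent Let $\K$ be an algebraically closed field of characteristic $2$. Points are closed points, and $\N$ contains $0$. A {\it hypersurface} is a reduced divisor $X$ in a smooth $\K$-variety $W$.

A {\it weighted center} $J$ on $W$ is a sequence of ideals $\mathcal O_W=J_0\supseteq J_1\supseteq\cdots$ with the following properties. The $J_n$ with $n\geq1$ have the same non-empty zero set, the {\it support} of $J$. At each point of the support, the completed local ring has regular parameters, equipped with weights in $\N$, such that every $J_n$ is generated there by the monomials of weight $\geq n$. The {\it weighted blowup} of $J$ is the stack $[W'/\G_m]$, where
\[W'=\operatorname{Spec}_W\mathcal O_W[s,\,J_ns^{-n}:n\geq1]\ \setminus\ V(J_ns^{-n}:n\geq1),\]
see \cite{ATW,Wlodarczyk}. The proper transform $X'\subset W'$ of $X$ is defined by pulling back a local equation of $X$ and dividing by the largest possible power of $s$. The map $W'\to[W'/\G_m]$ is smooth and surjective, so the singularities after blowup are those of $X'$.

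A {\it dream algorithm} consists of a well-ordered set $\Gamma$ and of functions $\inv_X:X\to\Gamma$, one for each hypersurface $X\subset W$, subject to the following conditions:
\begin{enumerate}
\item[(a)] The function $\inv_X$ is upper semicontinuous.
\item[(b)] If $g:W_1\to W$ is smooth, then $\inv_{g^{-1}X}=\inv_X\circ\, g$.
\item[(c)] If $X$ is singular, the locus where $\inv_X$ is maximal lies in the singular locus of $X$. It is the support of a weighted center $J_X$ which is stable under the automorphisms of $W$ preserving $X$.
\item[(d)] The proper transform under the blowup of $J_X$ satisfies $\max\inv_{X'}<\max\inv_X$.
\end{enumerate}

\noindent These conditions hold for any {\it wonderful invariant} in the sense of \cite[3.1.1]{AT} whose centers are functorial, as they are in \cite{ATW}. Of the functoriality of the centers we keep only the stability under automorphisms. By (b), the invariant is \'etale local and is not affected by variables which do not occur in the equation.

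We now define the hypersurfaces to be used. Put
\[f(A,B,H)=x^2+A^2(ay^2+bz^2+B^2ab+Hyz)+ABHx.\]
Given triples $e_j=(\alpha_j,\beta_j,\eta_j)\in\N^3$ for $j=1,\ldots,m$, consider the monomials
\[A=t^\alpha=\prod_jt_j^{\alpha_j},\qquad B=t^\beta=\prod_jt_j^{\beta_j},\qquad H=t^\eta=\prod_jt_j^{\eta_j}.\]
Let $X(e_1,\ldots,e_m)$ be defined by $f(A,B,H)=0$ in the affine space with coordinates $x,y,z,a,b$, $t_1,\ldots,t_m$. It is reduced, since $f$ is monic in $x$ and $\partial f/\partial x=ABH$ is a non-zero monomial not involving $x$. Only $m=1$ and $m=2$ will be needed.

Assume from now on that a dream algorithm exists, and write
\[I(e_1,\ldots,e_m)=\inv_{X(e_1,\ldots,e_m)}(0).\]
We first record two cases in which these values agree for reasons unrelated to blowup.

\begin{lemma}\label{units}
The invariant of $X(e_1,\ldots,e_m)$ at the point where $t_j=1$ and all other coordinates vanish is $I(e_1,\ldots,e_{j-1},e_{j+1},\ldots,e_m)$.
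\end{lemma}

\begin{proof}
Let $\lambda,\mu,\nu$ be the powers of $t_j$ occurring in $A,B,H$, and write $A=\lambda A_0$, $B=\mu B_0$, $H=\nu H_0$. On the open set $t_j\neq0$, the substitution
\[x\mapsto\lambda\mu\nu x,\qquad y\mapsto\mu y,\qquad z\mapsto\mu\nu z,\qquad a\mapsto\nu^2a\]
is an automorphism. It transforms $f(A,B,H)$ into $(\lambda\mu\nu)^2f(A_0,B_0,H_0)$. Now apply (b).
\end{proof}

\begin{lemma}\label{exchange}
For all $\alpha,n\in\N$, the triples $(\alpha,0,n)$ and $(\alpha,n,0)$ have the same value of $I$.
\end{lemma}

\begin{proof}
We show that both values equal the invariant at the origin of the threefold
\begin{equation}\label{threefold}
x_1^2+t^{2\alpha}uv+t^{\alpha+n}x_1=0.
\end{equation}
For $B=1$, put $x_1=x+Ayz$, $u=a+z^2$ and $v=b+y^2$. Then $x_1,u,v,y,z,t$ are coordinates, and
\[f(A,1,H)=x_1^2+A^2uv+AHx_1.\]
For $H=1$, pass to the \'etale cover $\theta^2+\theta=ab$, and to the point above the origin where $\theta=0$. Put
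\[x_1=x+AB\theta,\qquad u=y+\frac{b}{1+\theta}\,z,\qquad v=ay+(1+\theta)z.\]
Then $x_1,u,v,a,b,t$ are regular parameters at this point. Since $ab/(1+\theta)=\theta$, we have $uv=ay^2+yz+bz^2$, and hence
\[f(A,B,1)=x_1^2+A^2uv+ABx_1.\qedhere\]
\end{proof}

\section{Behaviour of the hypersurfaces under weighted blowup}

\noindent Nothing is known about the invariant beyond (a)--(d), so we have to control every center it might select. When neither $B$ nor $H$ is trivial, the hypersurface has enough automorphisms to leave only monomial centers.

\begin{proposition}\label{centers}
Let $X=X(e_1,\ldots,e_m)$ with $B\neq1$ and $H\neq1$. Let $J$ be a weighted center on $\A^{5+m}$ which is stable under all automorphisms preserving $X$. Then one can give the variables $x,y,z,a,b,t_1,\ldots,t_m$ weights $w(\cdot)\in\N$ such that each $J_n$ is generated by the monomials of weight $\geq n$. Moreover,
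\begin{equation}\label{weights}
w(a)=w(b)=0,\qquad w(y)=w(z)\leq w(B),\qquad w(x)\leq w(A)+w(y).
\end{equation}
\end{proposition}

\begin{proof}
Let $R$ be the polynomial ring and $\m$ the ideal of the origin.\medskip

\noindent{\it The automorphisms.} The polynomial $f$ is fixed by the involution $\rho$ which exchanges $y$ with $z$ and $a$ with $b$. It is also fixed by the following substitutions, where $c\in\K$ and variables not listed are unchanged:
\[\begin{array}{llll}
\varepsilon:& x\mapsto x+ABH,&&\\[2pt]
\sigma_c:& x\mapsto x+cAy,& z\mapsto z+cB,& a\mapsto a+c^2,\\[2pt]
\tau_c:& x\mapsto x+cABa,& y\mapsto y+cz,& b\mapsto b+c^2a+cH.
\end{array}\]
Indeed, they send $x$ to $x+AL$ with $L=BH$, $cy$ and $cBa$, respectively. In each case $L^2+BHL$ is added to $ay^2+bz^2+B^2ab+Hyz$, and $A^2(L^2+BHL)$ is added to $x^2+ABHx$.

Further, $f$ is homogeneous for the grading by $\Z^m\times\Z$ given by
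\[\begin{array}{lll}
\deg t_j=(2\epsilon_j,\,0),&\deg y=(2\beta+\eta,\,1),&\deg a=(2\eta,\,-2),\\[2pt]
\deg x=(2\alpha+2\beta+2\eta,\,0),&\deg z=(2\beta+\eta,\,-1),&\deg b=(2\eta,\,2),
\end{array}\]
where $\epsilon_j$ is the $j$-th unit vector. The corresponding torus preserves $X$, so the ideals $J_n$ are homogeneous. Call the sum of the first $m$ components the {\it total degree}. As $\eta\neq0$, all variables have positive total degree. In particular, the support of $J$ contains the origin.\medskip

\noindent{\it Homogeneous parameters.} The variables have pairwise distinct degrees, so the image of $J_n$ in $\m/\m^2$ is spanned by variables for each $n\geq1$. For a variable $\xi$, let $w(\xi)$ be the largest $n\geq0$ with $\xi\in J_n+\m^2$. Choose $\tilde\xi\in J_{w(\xi)}$, homogeneous of the same degree as $\xi$, with $\tilde\xi\equiv\xi$ modulo $\m^2$. If $w(\xi)=0$, take $\tilde\xi=\xi$.

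Let $\tilde J_n\subseteq J_n$ be generated by the monomials of weight $\geq n$ in the $\tilde\xi$. The weights of a center are determined by the dimensions of the images of the $J_n$ in $\m/\m^2$. Hence some automorphism of the completion $\widehat R$ at $\m$ maps every $J_n\widehat R$ onto $\tilde J_n\widehat R$. The nested ideals $\tilde J_n+\m^l\subseteq J_n+\m^l$ thus have the same finite colength and are equal for all $l$. By homogeneity, $\tilde J_n=J_n$.

The only monomial of degree $\deg t_j$ is $t_j$. Indeed, $x,y,z$ have total degree greater than $2$, while $a,b$ have total degree at least $2$ and non-zero last component. A monomial of degree $\deg y$ or $\deg z$ has odd last component, so it contains $y$ or $z$, and this factor exhausts its total degree. Therefore $\tilde t_j=t_j$, $\tilde y=y$ and $\tilde z=z$.

Since $B$ vanishes at the origin, the $\sigma_c$ move the origin along the entire $a$-axis. So $J_1$ vanishes on this axis, and $w(a)=0$. Applying $\rho$ gives $w(b)=0$ and $w(y)=w(z)$. Applying $\sigma_1$ to $z\in J_{w(z)}$ gives $w(B)\geq w(z)$.\medskip

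\noindent{\it The parameter $\tilde x$.} Put $n=w(x)$. We have $\tilde x=x+P$ with $P\in R_0=\K[y,z,a,b,t_1,\ldots,t_m]$ homogeneous of degree $\deg x$. An element of $R_0$ lies in $J_n$ if and only if all its monomials have weight $\geq n$. We may thus choose $\tilde x$ so that all monomials of $P$ have weight $<n$. We claim that then $P=0$.

Let $\gamma$ be one of $\varepsilon$, $\sigma_c$, $\rho\sigma_c\rho$ and $\tau_c$, and write $\gamma(x)=x+AL$. The stability of $J_n$ gives
\begin{equation}\label{stable}
\gamma(\tilde x)-\tilde x=AL+\gamma(P)-P\in J_n\cap R_0.
\end{equation}
For $\gamma=\varepsilon$ this says that $w(ABH)\geq n$.

Suppose that $P\neq0$, and let $P_0$ be its part of lowest weight. By the inequalities already proved, $\gamma$ does not lower weights on $R_0$. Its weight-preserving part $\bar\gamma$ is given on $R_0$ by the same formulas, except that the term $cB$ is omitted if $w(B)>w(z)$ and the term $cH$ is omitted if $w(H)>0$. As $AL$ is a single term, \eqref{stable} yields
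\begin{equation}\label{initial}
\bar\gamma(P_0)-P_0=0\qquad\text{or}\qquad\bar\gamma(P_0)-P_0=AL.
\end{equation}
In each of the three families the alternative depends only on weights, so \eqref{initial} is a polynomial identity in $c$.

Define the {\it level} of a monomial $y^iz^ja^kb^lt^\mu$ as $i+j+2k+2l$. Let $P_1\neq0$ be the part of $P_0$ of highest level, say $D$. The monomials of $P$ satisfy $i-j=2(k-l)$, because the last component of $\deg x$ is zero. So $D$ is even. If $D=0$, then $P_1$ is a scalar multiple of $ABH$, which is impossible since $w(ABH)\geq n$. Hence $D\geq2$.

Take the part of level $D$ in \eqref{initial} for $\gamma=\tau_c$. The term $cH$ lowers the level and does not contribute. Setting $a=b=0$ annihilates $AL=cABa$, and we find that $P_1|_{a=b=0}$ is invariant under $y\mapsto y+cz$. But $P_1|_{a=b=0}$ is the product of $(yz)^{D/2}$ with a polynomial in the $t_j$. It follows that
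\begin{equation}\label{slice}
P_1|_{a=b=0}=0.
\end{equation}
This excludes $D=2$, since the monomials of $P$ of level $2$ have the form $yzt^\mu$.

So $D\geq4$. Give $c$ level $1$. Then $\bar\sigma_c$ preserves levels and the right hand side of \eqref{initial} is zero or has level $2$. Hence $P_1$ is invariant under all $\bar\sigma_c$, and likewise under all $\rho\bar\sigma_c\rho$. These maps translate $a$ and $b$ by arbitrary squares, so they move any point into the subspace $a=b=0$. By \eqref{slice} we get $P_1=0$, a contradiction.

Thus $\tilde x=x$. Finally, \eqref{stable} for $\gamma=\sigma_1$ reads $Ay\in J_n$, which is the last inequality of \eqref{weights}.
\end{proof}

The conditions \eqref{weights} are exactly what is needed for the equation to keep its shape under blowup. Call a triple $(\alpha,\beta,\eta)\in\N^3$ {\it wild} if $\eta\geq1$.

\begin{lemma}\label{blowup}
Let $X=X(e_1,\ldots,e_m)$, where $B\neq1$ and $e_m$ is wild. Then $X$ is singular. Let $w$ be the weights of its center $J_X$.
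\begin{enumerate}
\item[(i)] At least one $t_j$ has positive weight.
\item[(ii)] If $w(t_m)>0$, there is a wild triple $e'$ with
\[I(e_1,\ldots,e_{m-1},e')<I(e_1,\ldots,e_{m-1},e_m).\]
\end{enumerate}
\end{lemma}

\begin{proof}
The polynomial $f$ has order $2$ at the origin, so $X$ is singular and Proposition \ref{centers} applies to $J_X$. The support of $J_X$ is the subspace where the variables of positive weight vanish. It contains the origin, so $\max\inv_X=I(e_1,\ldots,e_m)$.

(i) Otherwise the support would contain the point with all $t_j=1$ and $x=y=z=a=b=0$. There $\partial f/\partial x=1$, so $X$ is smooth at this point, contrary to (c).

(ii) The blowup is given by $\xi\mapsto s^{w(\xi)}\xi$ for all variables $\xi$. Here $W'$ is the open subset of $\A^{6+m}$ where some variable of positive weight is non-zero. Substituting, and using $w(a)=w(b)=0$ and $w(y)=w(z)$, we obtain
\[f(A,B,H)\ \longmapsto\ s^{2w(x)}\cdot f(s^{\alpha'}A,\ s^{\beta'}B,\ s^{\eta'}H),\]
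with
\[\alpha'=w(A)+w(y)-w(x),\qquad\beta'=w(B)-w(y),\qquad\eta'=w(H).\]
By \eqref{weights} we have $\alpha',\beta'\geq0$, and $\eta'\geq\eta_mw(t_m)\geq1$. So $e'=(\alpha',\beta',\eta')$ is a wild triple. The second factor is not divisible by $s$, hence $X'$ is the intersection of $X(e_1,\ldots,e_m,e')$ with $W'$, the last variable being $s$.

The point where $t_m=1$ and all other coordinates vanish belongs to $X'$, because $w(t_m)>0$. By Lemma \ref{units} its invariant is $I(e_1,\ldots,e_{m-1},e')$. The assertion follows from (d).
\end{proof}

\section{The cycle and the indefinite decrease of the invariant}

\noindent We now prove the statement of the introduction. Starting from any wild triple, we construct another wild triple with a strictly smaller invariant.

\begin{enumerate}\setcounter{enumi}{-1}

\item {\it Starting point.} Let $e_0$ be a wild triple.\medskip

\item {\it Removing $B$.} If a wild triple has $\beta\geq1$, Lemma \ref{blowup} with $m=1$ yields a wild triple with smaller invariant. Since $\Gamma$ is well-ordered, this can be repeated only finitely often. We reach a triple $e_1=(\alpha,0,n)$ with $n\geq1$ and
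\[I(e_1)\leq I(e_0).\]

\item {\it Trading $H$ for $B$.} Put $e_2=(\alpha,n,0)$. By Lemma \ref{exchange},
\[I(e_2)=I(e_1).\]

\item {\it Introducing a new $H$.} Among all wild triples choose one, $e_3$, for which $I(e_2,e_3)$ is minimal, and let $X=X(e_2,e_3)\subset\A^7$. Its monomial $B$ is divisible by $t_1^n$, so Lemma \ref{blowup} applies. By part (ii) and the minimality of $I(e_2,e_3)$, the variable $t_2$ cannot have positive weight. By part (i), the center $J_X$ therefore satisfies
\[w(t_2)=0,\qquad w(t_1)>0.\]

\item {\it Comparing two points.} Let $q_2$ and $q_3$ be the points of $X$ with $(t_1,t_2)=(0,1)$ and $(t_1,t_2)=(1,0)$, respectively, and all other coordinates zero. By step (3), the support of $J_X$ contains $q_2$ and does not contain $q_3$. As this support is the maximum locus of $\inv_X$, Lemma \ref{units} gives
\[I(e_3)=\inv_X(q_3)<\inv_X(q_2)=I(e_2)\leq I(e_0).\]

\end{enumerate}

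\noindent The triple $e_3$ is again wild, so the cycle can be repeated indefinitely. This produces an infinite strictly decreasing sequence in $\Gamma$, which is impossible. Hence there is no dream algorithm over $\K$. All hypersurfaces which were used have multiplicity at most two.\qed\medskip

It remains to treat invariants which see the exceptional divisor. In this variant, $\inv$ and $J$ are attached to a hypersurface $X$ together with a simple normal crossings divisor $E$ on $W$ whose components are ordered. In (b), the divisor is pulled back and empty components are discarded. In (c), the center need only be stable under automorphisms which also preserve each component of $E$, and the maximum locus need only lie in the union of $E$ and the singular locus of $X$. In (d), the divisor is replaced by its reduced total transform, with the new component placed last.

Equip $X(e_1,\ldots,e_m)$ with the components $t_1=0,\ldots,t_m=0$, in this order. The coordinate changes in Lemmas \ref{units} and \ref{exchange} and the automorphisms in Proposition \ref{centers} preserve each component. The smooth point used in Lemma \ref{blowup}(i) lies outside $E$. At the point chosen in Lemma \ref{blowup}(ii), the transformed divisor has the components $t_1=0,\ldots,t_{m-1}=0$, $s=0$, in this order. So the proof applies without change.\qed\medskip

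The cycle has a geometric interpretation. For $A=1$, the polynomial $f$, viewed as a quadratic form in $x,y,z,B$, is the reduced norm of the algebra with generators $i,j$ and relations
\[i^2=a,\qquad j^2=b,\qquad ij+ji=H.\]
Where $H\neq0$ this is a quaternion algebra, and the cone $f=0$ is transversally an ordinary double point of dimension three. Along $H=0$ the algebra becomes commutative and purely inseparable, and it stays so when $H$ is replaced by a power of a new variable. The cone degenerates there to Hironaka's quadric and acquires a second singular stratum. For $H=t^n$ its transversal type is $x_1^2+uv+t^nx_1=0$, which is the equation of the original double point with one coordinate replaced by $t^n$. Step (3) shows that an algorithm must at some stage blow up the first stratum in the presence of such a second one. It must then rank the second below the first, and Lemma \ref{exchange} allows the second to take the place of the first.

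Each threefold \eqref{threefold} is easily resolved on its own: $\alpha$ blowups of the plane $x_1=t=0$ reduce $\alpha$ to zero, and $n$ point blowups then give a smooth variety. What cannot be achieved is a single well-ordered ranking of these singularities which is compatible with the families in which they occur. Algorithms which keep a longer record of earlier blowups, or which use modifications other than weighted blowups, are not affected. The identities in Lemma \ref{exchange} and Proposition \ref{centers} use that the Frobenius map has the same degree as the quadratic form, and we have found no substitute for them in odd characteristic.

\begin{thebibliography}{ATW}

\bibitem[AQS]{AQS} D.~Abramovich, M.~H.~Quek and B.~Schober, \emph{Torus actions, weighted blow-ups, and desingularization of plane curves}, preprint (2025).

\bibitem[AT]{AT} D.~Abramovich and M.~Temkin, \emph{Partial desingularization up to normal-crossings in characteristic 0 and 2}, arXiv:2602.15612.

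\bibitem[ATW]{ATW} D.~Abramovich, M.~Temkin and J.~W{\l}odarczyk, \emph{Functorial embedded resolution via weighted blowings up}, Algebra Number Theory \textbf{18} (2024), 1557--1587.

\bibitem[HP]{HP} H.~Hauser and S.~Perlega, \emph{Cycles of singularities appearing in the resolution problem in positive characteristic}, J. Algebraic Geom. \textbf{28} (2019), 391--403.

\bibitem[Hi]{Hironaka} H.~Hironaka, \emph{Additive groups associated with points of a projective space}, Ann. of Math. (2) \textbf{92} (1970), 327--334.

\bibitem[Ko1]{Kollar} J.~Koll\'ar, \emph{Lectures on resolution of singularities}, Annals of Mathematics Studies 166, Princeton University Press, 2007.

\bibitem[Ko2]{Kollar_semilog} J.~Koll\'ar, \emph{Semi log resolution}, arXiv:0812.3592.

\bibitem[McQ]{McQuillan} M.~McQuillan, \emph{Very functorial, very fast, and very easy resolution of singularities}, Geom. Funct. Anal. \textbf{30} (2020), 858--909.

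\bibitem[W{\l}]{Wlodarczyk} J.~W{\l}odarczyk, \emph{Functorial resolution by torus actions}, arXiv:2203.03090.

\end{thebibliography}

\end{document}
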